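\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem*{theorema}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transforms on topologically thick sets]{The maximum principle and the Wolff energy for Riesz transforms on topologically thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
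For $1<s<d-1$, it is an open problem whether the $s$-dimensional Riesz transform of a positive measure in $\R^d$ is controlled by its values on the support. We prove this maximum principle, for all such $s$ and $d$, when the support carries cycles of an integer dimension $k>s$, uniformly at all locations and scales. No flatness, rectifiability or doubling is assumed. For doubling measures of lower dimension greater than $s-1$ on unbounded sets of this type, we also prove that the $L^2$ boundedness of the Riesz transform is equivalent to the Wolff energy condition, as the conjecture of Mateu, Prat and Verdera predicts. The case of arbitrary supports is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with lower bounds for the $s$-dimensional Riesz transform in $\R^d$ when the codimension $d-s$ is larger than one. In this range the Riesz transform is no longer harmonic off the support of the measure, in either the classical or the fractional sense. We show that topological information on the support can replace harmonicity.

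For $0<s<d$ and $t\geq0$, let $K_t(x)=x\,(|x|^2+t^2)^{-(s+1)/2}$. Given a positive Radon measure $\mu$ in $\R^d$, we write
$$\RR_t\mu(x)=\int K_t(x-y)\,d\mu(y),\qquad \Theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^s}.$$
The Riesz transform of $\mu$ is $\RR\mu=\RR_0\mu$. We consider it only at the points where the integral converges absolutely. The measure has $s$-growth if $\Theta_\mu$ is bounded. We denote by $\|\RR_\mu\|$ the supremum over $t>0$ of the norms of the operators $f\mapsto\RR_t(f\mu)$ in $L^2(\mu)$. For measures without atoms, $\|\RR_\mu\|<\infty$ is equivalent to the usual notion of $L^2(\mu)$ boundedness, defined by truncation.

The first problem we consider is the conjectured maximum principle
\begin{equation}\label{eqmp}
\sup_{\R^d}|\RR\mu|\leq C\sup_{\supp\mu}|\RR\mu|,
\end{equation}
for positive, compactly supported measures with a continuous density. See Eiderman, Nazarov and Volberg \cite{ENV2} and Eiderman and Nazarov \cite{EN}. It holds for $d-1\leq s<d$, and a maximum principle of this type is essential in \cite{ENV2}, \cite{NToV} and \cite{JNRT}. In \cite{EN} the inequality \eqref{eqmp} is proved for $0<s<1$ and for radial measures, and it is shown to fail for signed measures.

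The second problem goes back to Mateu, Prat and Verdera \cite{MPV}. It asks whether, for non-integer $s$, the boundedness of $\RR_\mu$ is characterized by the Wolff energy. For a doubling measure the condition reads
\begin{equation}\label{eqwolff}
\int_{B(z,R)}\int_0^{R}\Theta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x)\leq C\,\mu(B(z,R))\quad\mbox{for $z\in\supp\mu$, $R>0$.}
\end{equation}
We state the known results in this case, although in a suitable form they hold without doubling.

\begin{theorema}[\cite{MPV}, \cite{ENV1}, \cite{JNRT}]
Let $0<s<d$ and let $\mu$ be a doubling measure in $\R^d$ without atoms. If \eqref{eqwolff} holds, then $\|\RR_\mu\|<\infty$. If $s\in(0,1)\cup(d-1,d)$, the converse is also true.
\end{theorema}

For $1<s<d-1$, sharp lower bounds are known on corner Cantor sets \cite{EV}, \cite{To}. Jaye and Nazarov \cite{JN} reduced a weaker form of the converse to the non-existence of reflectionless measures. For integer $s$, the David--Semmes problem for Ahlfors regular measures has recently been solved in all codimensions \cite{OAI}, and reflectionless measures have been classified under conditions at infinity in \cite{CLL}. These works do not treat \eqref{eqmp} or \eqref{eqwolff}.

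To state our results we need some terminology. We use reduced singular homology with coefficients mod $2$, and $|c|$ denotes the support of a chain $c$. A closed set $Z\subset\R^d$ \emph{links} a cycle $c$ if $|c|\cap Z=\varnothing$ and $c$ is not a boundary in $\R^d\setminus Z$. Let $1\leq k\leq d-1$ be an integer and let $\theta\in(0,1)$. A closed set $E$ with more than one point is \emph{$(k,\theta)$-thick} if, for every $x\in E$ and every finite $r\in(0,\diam E]$, there are a closed set $Z\subset E$ and a $(d-k-1)$-cycle $c$ such that
$$|c|\subset B(x,r),\qquad \dist(|c|,Z)\geq\theta r,\qquad Z\mbox{ links }c.$$
This is a topological non-degeneracy condition in the spirit of \cite{Da}. It is satisfied by $k$-dimensional Lipschitz graphs of any slope, and by quasisymmetric images of $\R^k$ or of the $k$-sphere, including snowflakes. With $k=d-1$, it is satisfied by the boundary of any open set with interior and exterior corkscrews. The closed $\delta$-neighborhood of a thick set is thick, with a constant independent of $\delta$.

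Our first result is the following.

\begin{theorem}\label{teomp}
Let $0<s<k\leq d-1$ and let $E\subset\R^d$ be $(k,\theta)$-thick. Let $\mu$ be a finite measure with $s$-growth supported on $E$. Then
$$\sup_{x\in\R^d,\,t>0}\big(\Theta_\mu(x,t)+|\RR_t\mu(x)|\big)\leq C\,\sup_E|\RR\mu|,$$
with $C$ depending only on $d$, $s$, $k$ and $\theta$. In particular, \eqref{eqmp} holds whenever $\supp\mu$ is $(k,\theta)$-thick.
\end{theorem}

Concerning the Wolff energy, we prove:

\begin{theorem}\label{teowolff}
Let $0<s<k\leq d-1$ and let $\mu$ be a Radon measure whose support $E$ is unbounded and $(k,\theta)$-thick. Suppose that, for some $\alpha>\max(s-1,0)$ and some $N,C_1>0$,
\begin{equation}\label{eqdoub}
C_1^{-1}\Big(\frac rR\Big)^N\leq\frac{\mu(B(x,r))}{\mu(B(x,R))}\leq C_1\Big(\frac rR\Big)^\alpha\quad\mbox{for $x\in E$, $0<r\leq R$.}
\end{equation}
Then, for all $z\in E$ and $R>0$,
$$\int_{B(z,R)}\int_0^{R}\Theta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x)\leq C\,\|\RR_\mu\|^2\,\mu(B(z,R)),$$
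with $C$ depending only on $d,s,k,\theta,\alpha,N,C_1$. Hence $\|\RR_\mu\|<\infty$ if and only if \eqref{eqwolff} holds.
\end{theorem}

Notice that \eqref{eqdoub} allows the density $\Theta_\mu$ both to increase and to decrease at a polynomial rate. Both theorems rest on a Liouville type statement, Main Lemma \ref{mlem}. The next theorem is a simple case of it. We use the normalization
$$\wt\RR_t\mu(x)=\int\big(K_t(x-y)-K_1(-y)\big)\,d\mu(y),\qquad \wt\RR\mu=\wt\RR_0\mu.$$

\begin{theorem}\label{teoliou}
Let $0<s<k\leq d-1$ and let $E$ be unbounded and $(k,\theta)$-thick. Let $\mu$ be a measure with $s$-growth, not necessarily supported on $E$. If $\wt\RR\mu$ takes the same value at all the points of $E$ where it converges absolutely, then $\mu=0$.
\end{theorem}

These results fall short of the two conjectures in full generality. Our method says nothing about supports without cycles, such as totally disconnected sets.

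The arguments are as follows. Write $\RR\mu=\nabla w$. The Hessian of $w$ has positive trace on every $(k+1)$-plane, so $w$ is $(k+1)$-plurisubharmonic in the sense of Harvey and Lawson \cite{HL}. Suppose that $\nabla w$ vanishes on a set $Z$ which links a cycle. A Sard type argument allows us to assume that $w=0$ on $Z$. In Section \ref{secpl} we show that, if $w$ grows at most slightly faster than linearly, then no cycle in $\{w>0\}$ is linked with $Z$. This is a higher codimensional relative of the inequalities of Friedland--Hayman \cite{FH} and Alt--Caffarelli--Friedman \cite{ACF}. Its proof combines the doubling of variables of Ishii and Lions \cite{IL} with a Morse index argument like those of Sha \cite{Sha} and Wu \cite{Wu}. It follows that $Z$ spans a $(k+1)$-dimensional surface in $\{w<0\}$, in a sense close to that of Harrison and Pugh \cite{HP}. In Section \ref{secflow} we rule this out by deforming the surface along $-\nabla w$. The passage from a Liouville theorem to the Wolff energy follows the scheme of \cite{JN} and \cite{JNRT}.

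\section{Preliminaries}

Throughout, $0<s<k\leq d-1$ and $j=d-k-1$. Balls are closed. The notation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. All constants may depend on $d$, $s$ and $k$. For a matrix $A$ and a subspace $L$ with orthonormal basis $\{e_i\}$, we write $\tr_LA=\sum_i Ae_i\cdot e_i$. Hausdorff measure and content are denoted by $\HH^m$ and $\HH^m_\infty$.

\subsection{The potential}
Suppose that $\int(1+|y|)^{-s-1}d\mu(y)<\infty$. For $t>0$ we set
$$V_\mu(x,t)=\int\frac{d\mu(y)}{(|x-y|^2+t^2)^{(s+1)/2}},\qquad \PP_\mu(x,t)=t\,V_\mu(x,t).$$
Then $\Theta_\mu\lesssim\PP_\mu$, the function $V_\mu$ decreases in $t$, and
\begin{equation}\label{eqharn}
V_\mu(x,t)\approx V_\mu(x',t')\quad\mbox{if $t\approx t'$ and $|x-x'|\lesssim t$.}
\end{equation}
Let $\Gamma$ be a function in $\R^{d+1}\setminus\{0\}$ with $\nabla\Gamma(X)=X/|X|^{s+1}$. Given $a\in\R^d$, consider
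\begin{equation}\label{eqw}
w(x,t)=\int\big(\Gamma(x-y,t)-\Gamma(-y,1)-x\cdot K_1(-y)\big)\,d\mu(y)-a\cdot x.
\end{equation}
The integrand is $O(|y|^{-s-1})$ at infinity. So $w$ is smooth for $t>0$, and
\begin{equation}\label{eqdw}
\nabla_xw=\wt\RR_t\mu-a,\qquad \partial_tw=\PP_\mu,\qquad |D^2_{x,t}w|\lesssim V_\mu.
\end{equation}
Moreover,
$$D^2_xw(x,t)=V_\mu(x,t)\,I-(s+1)\int\frac{(x-y)\otimes(x-y)}{(|x-y|^2+t^2)^{(s+3)/2}}\,d\mu(y).$$
The last integral is a non-negative matrix with trace at most $V_\mu(x,t)$. Therefore,
\begin{equation}\label{eqpsh}
\tr_LD^2_xw\geq(k-s)\,V_\mu\quad\mbox{for every $(k+1)$-dimensional subspace $L$.}
\end{equation}

\subsection{Cycles}
In an open subset of $\R^d$, every homology class is represented by a polyhedral cycle, and small translates of a cycle are homologous to it.

\begin{lemma}\label{lemtrans}
Let $T$ be a finite union of simplices of dimension at most $m\leq d$, and let $B$ be a ball. For every $A\subset B$, the set of $v\in\R^d$ such that $T+v$ meets $A$ has outer Lebesgue measure at most $C(T,B)\,\HH^{d-m}_\infty(A)$.
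\end{lemma}

\begin{proof}
The set in question is $A-T$. We may assume that $T$ is contained in an $m$-dimensional subspace $L$. Then $A-T$ is contained in the product of a fixed bounded subset of $L$ and the orthogonal projection of $A$ on $L^\perp$.
\end{proof}

\begin{lemma}\label{lemunion}
Let $Z_1,Z_2$ be closed sets with $\HH^{k-1}(Z_1\cap Z_2)=0$. If $Z_1\cup Z_2$ links a $j$-cycle $c$, then $Z_1$ or $Z_2$ links $c$.
\end{lemma}

\begin{proof}
Let $U_i=\R^d\setminus Z_i$. A polyhedral $(j+1)$-cycle in $U_1\cup U_2$ bounds a polyhedral $(j+2)$-chain in $\R^d$. Since $d-(j+2)=k-1$, almost every translate of this chain avoids $Z_1\cap Z_2$, by Lemma \ref{lemtrans}. Thus $H_{j+1}(U_1\cup U_2)=0$. By the Mayer--Vietoris sequence, the map $H_j(U_1\cap U_2)\to H_j(U_1)\oplus H_j(U_2)$ is injective.
\end{proof}

\subsection{Thick sets}\label{secthick}
Let $Z$ and $c$ be as in the definition of a thick set, with $x=0$ and $r=1$. Fix a grid of closed cubes of diameter $\theta/2$. In the union of the cubes which meet $|c|$, the cycle $c$ is homologous to a cubical cycle. Since the coefficients are mod $2$, we may thus assume that $c$ belongs to a \emph{finite} family depending only on $d$ and $\theta$, with $\dist(|c|,Z)\geq\theta/2$.

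\begin{lemma}\label{lemthin}
Let $E$ be $(k,\theta)$-thick and suppose that $V_\mu(0,1)<\infty$. For every $z\in E$ and $0<t\leq\diam E$ there is a point $z'\in E$ at which $\wt\RR\mu$ converges absolutely and
$$|\wt\RR\mu(z')-\wt\RR_t\mu(z)|\leq C(\theta)\,\PP_\mu(z,t).$$
\end{lemma}

\begin{proof}
For each cycle $c$ in the finite family above, fix a polyhedral chain $D$ with $\partial D=c$. If $|v|<\theta/2$, then $Z$ links $c+v$, and so $|D|+v$ meets $Z$. By Lemma \ref{lemtrans} and rescaling, $\HH^k_\infty(E\cap B(z,\Lambda t))\gtrsim t^k$ for some $\Lambda=\Lambda(\theta)\geq1$. By Frostman's lemma, this set supports a probability measure $\nu$ such that $\nu(B(y,\rho))\lesssim(\rho/t)^k$ for all $y,\rho$. As $k>s$, we have $\int|x-y|^{-s}d\nu(x)\lesssim t^{-s}$ for all $y$. By Fubini, some $z'\in\supp\nu$ satisfies
$$\int_{B(z,2\Lambda t)}\frac{d\mu(y)}{|z'-y|^s}\lesssim\frac{\mu(B(z,2\Lambda t))}{t^s}\lesssim\PP_\mu(z,t).$$
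It remains to use that $|K_t|\leq t^{-s}$, and that $|K_0(z'-y)-K_t(z-y)|\lesssim t\,|z-y|^{-s-1}$ for $y\notin B(z,2\Lambda t)$.
\end{proof}

\section{The main lemma}

\begin{mlemma}\label{mlem}
For every $C_0>0$ there exists $\ve=\ve(d,s,k,C_0)\in(0,1/4)$ with the following property. Let $\mu\neq0$ be a Radon measure, let $Z\subset\R^d$ be closed, and let $a\in\R^d$ and $\eta\in(0,1]$. Suppose that:
\begin{itemize}
\item[(a)] $\mu(B(0,R))=O(R^{s+\ve})$ as $R\to\infty$.
\item[(b)] For every $R>0$ there is $C_R$ such that $\mu(B(z,t))\leq C_R\,t^{s-1+\eta}$ for $z\in Z\cap B(0,R)$ and $0<t\leq1$.
\item[(c)] $|\wt\RR_t\mu(z)-a|\leq C_0\,\PP_\mu(z,t)$ for all $z\in Z$ and $t>0$.
\end{itemize}
Then $Z$ links no $j$-cycle.
\end{mlemma}

The proof occupies this section and the next two. We argue by contradiction and assume that $Z$ links a polyhedral $j$-cycle $c$. Since chains have compact support, the intersection of a totally ordered family of closed sets that link $c$ also links $c$. The conditions (b) and (c) pass to subsets. So by Zorn's lemma we may assume that \emph{no proper closed subset of $Z$ links $c$}. Of course, $Z\neq\varnothing$.

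Let $w$ be as in \eqref{eqw}. Then (c) says that
\begin{equation}\label{eqfit}
|\nabla_xw(z,t)|\leq C_0\,t\,V_\mu(z,t)\quad\mbox{for $z\in Z$.}
\end{equation}
From (a) and (b) it follows that
\begin{equation}\label{eqhol}
t^2\,V_\mu(z,t)\leq C_R'\,t^\eta\quad\mbox{for $z\in Z\cap B(0,R)$, $0<t\leq1$.}
\end{equation}
As $\partial_tw=tV_\mu$, the limit $w(z,0)=\lim_{t\to0}w(z,t)$ exists locally uniformly on $Z$, and it is continuous there.

Let $\DD(Z)$ be the family of the dyadic cubes of $\R^d$ which meet $Z$. For $Q\in\DD(Z)$ we denote its side length by $\ell(Q)$, we choose $z_Q\in Q\cap Z$, and we set
$$b(Q)=\ell(Q)^{k+1}\,V_\mu(z_Q,\ell(Q)).$$

\begin{lemma}\label{lempack}
For every $Q_0\in\DD(Z)$, we have $\sum_{Q\in\DD(Z):\,Q\subset Q_0}b(Q)<\infty$.
\end{lemma}

\begin{proof}
Let $M\geq4\sqrt d$ be a power of $2$, to be fixed below. Given $Q\in\DD(Z)$, write $\ell=\ell(Q)/M$, $V_0=V_\mu(z_Q,\ell(Q))$ and $B=B(z_Q,M\ell(Q))$. Let $\mathcal C(Q)$ be the family of the cubes from $\DD(Z)$ of side length $\ell$ contained in $Q$. We claim that
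\begin{equation}\label{eqrec}
\sum_{Q'\in\mathcal C(Q)}b(Q')\leq\frac12\,b(Q)+C(M)\,\ell(Q)^{k-s}\mu(B).
\end{equation}
If $\mu(B)>M^{-1}\ell^{s+1}V_0$, then $b(Q)\leq C(M)\ell(Q)^{k-s}\mu(B)$, and \eqref{eqrec} follows from \eqref{eqharn}.

Suppose now that $\mu(B)\leq M^{-1}\ell^{s+1}V_0$, and let $x\in Q$. The contribution of $\mu|_B$ to $V_\mu(x,\ell)$ and to $D_x^2w(x,\ell)$ is $O(V_0/M)$. The contribution of $\mu|_{B^c}$ to $V_\mu(x,\ell)$ is $O(V_0)$, and its contribution to $D^3_xw(x,\ell)$ is $O(V_0/(M\ell(Q)))$. Hence, with $H=D^2_xw(z_Q,\ell)$,
$$V_\mu(x,\ell)\lesssim V_0,\qquad |D^2_xw(x,\ell)-H|\lesssim V_0/M,$$
with constants independent of $M$. Applying \eqref{eqfit} at $z$ and at $z_Q$, we deduce that
$$|H(z-z_Q)|\lesssim\ell\,V_0\quad\mbox{for all $z\in Z\cap Q$.}$$
By \eqref{eqpsh}, the sum of the $k+1$ smallest eigenvalues of $H$ is at least $(k-s)V_0$. So $H$ has at least $d-k$ eigenvalues $\gtrsim V_0$. It follows that $Z\cap Q$ lies within distance $C\ell$ of a $k$-plane, and thus $\#\mathcal C(Q)\lesssim M^k$. Each $Q'\in\mathcal C(Q)$ satisfies $b(Q')\lesssim M^{-k-1}b(Q)$. This gives \eqref{eqrec} if $M$ is large enough, depending on $C_0$.

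Let $S_n$ be the sum of $b(Q)$ over the cubes $Q\subset Q_0$ with $\ell(Q)=M^{-n}\ell(Q_0)$. The corresponding balls $B$ have bounded overlap and lie in a fixed ball. So \eqref{eqrec} yields $S_{n+1}\leq\frac12S_n+CM^{-n(k-s)}$, and $\sum_nS_n<\infty$. The intermediate generations are controlled by these ones, by \eqref{eqharn}.
\end{proof}

\begin{lemma}\label{lemsard}
The function $w(\cdot,0)$ is constant on $Z$.
\end{lemma}

\begin{proof}
Fix $z\in Z$ and let $p_n=4^{-n}V_\mu(z,2^{-n})$. By \eqref{eqhol}, the positive sequence $2^{n\eta/2}p_n$ tends to $0$. So for infinitely many $n$ we have $p_m\leq2^{-(m-n)\eta/2}p_n$ for all $m\geq n$. For these $n$,
$$0\leq w(z,2^{-n})-w(z,0)=\int_0^{2^{-n}}t\,V_\mu(z,t)\,dt\lesssim\sum_{m\geq n}p_m\leq C(\eta)\,p_n.$$
If $Q\ni z$ has side length $2^{-n}$, then also $|w(z,2^{-n})-w(z_Q,2^{-n})|\lesssim p_n$, by \eqref{eqfit}, \eqref{eqdw} and \eqref{eqharn}.

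For $Q\in\DD(Z)$, let $I_Q$ be the interval with center $w(z_Q,\ell(Q))$ and length $C\ell(Q)^2V_\mu(z_Q,\ell(Q))$, with $C$ large enough. We have shown that every $z\in Z$ belongs to arbitrarily small cubes $Q$ such that $w(z,0)\in I_Q$. On the other hand, for each $Q_0\in\DD(Z)$,
$$\int_\R\sum_{Q\subset Q_0:\,\lambda\in I_Q}\ell(Q)^{k-1}\,d\lambda=C\sum_{Q\subset Q_0}b(Q)<\infty.$$
Consequently, $\HH^{k-1}(\{z\in Z:w(z,0)=\lambda\})=0$ for a.e.\ $\lambda$.

If $w(\cdot,0)$ were not constant, we could take such a $\lambda$ strictly between two of its values. By Lemma \ref{lemunion}, one of the sets $\{z\in Z:w(z,0)\leq\lambda\}$ and $\{z\in Z:w(z,0)\geq\lambda\}$ would link $c$. This contradicts the minimality of $Z$.
\end{proof}

Subtracting a constant from $w$, we assume from now on that $w(\cdot,0)=0$ on $Z$. Let $U=\R^d\setminus Z$. Let $\delta\in C^\infty(U)$ be a regularized distance \cite[Chapter VI]{St}, so that $\delta\approx\dist(\cdot,Z)$, $|\nabla\delta|\lesssim1$ and $|D^2\delta|\lesssim1/\delta$. For a small constant $\kappa=\kappa(d,s,k)>0$ and $x\in U$, we define
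$$u_1(x)=w(x,\kappa\delta(x)),\qquad u_2(x)=w(x,2\kappa\delta(x)),\qquad V(x)=V_\mu(x,\kappa\delta(x)).$$

\begin{lemma}\label{lemu}
Let $u$ be $u_1$ or $u_2$. With constants depending only on $d,s,k,C_0$, we have in $U$
\begin{gather}
|D^2u|\lesssim V,\qquad \tr_LD^2u\gtrsim V\ \mbox{ if $\dim L=k+1$},\label{equ1}\\
|\nabla u|\lesssim\delta\,V,\qquad u_2-u_1\approx\delta^2\,V,\label{equ2}\\
V(x)\approx V(y)\ \mbox{ if $|x-y|\leq\dist(x,Z)/2$.}\label{equ3}
\end{gather}
Further, $V$ is bounded below by a positive constant on each bounded subset of $U$. The extension of $u$ by zero is continuous in $\R^d$, and $u(x)\leq C(1+|x|)^{1+\ve}$ for some finite $C$.
\end{lemma}

\begin{proof}
Let $t=\kappa\delta(x)$ or $t=2\kappa\delta(x)$, as appropriate. By the chain rule and \eqref{eqdw}, $|D^2u(x)-D^2_xw(x,t)|\lesssim\kappa\,V_\mu(x,t)$. So \eqref{equ1} follows from \eqref{eqpsh} if $\kappa$ is small. Let $z\in Z$ be closest to $x$. By \eqref{eqfit}, \eqref{eqdw} and \eqref{eqharn}, we have $|\nabla_xw(\cdot,t)|\lesssim\delta(x)V(x)$ on the segment $[z,x]$. Together with $\partial_tw=tV_\mu$, this gives \eqref{equ2}. It also gives
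$$|u(x)|\leq|w(x,t)-w(z,t)|+w(z,t)\lesssim t^2V_\mu(z,t)+\int_0^t\tau\,V_\mu(z,\tau)\,d\tau.$$
By \eqref{eqhol}, this tends to $0$ as $x$ approaches $Z$ within a bounded set. The estimate \eqref{equ3} follows from \eqref{eqharn}, and the lower bound for $V$ from $\mu\neq0$.

Finally, (a) implies $V_\mu(0,T)=O(T^{\ve-1})$ for $T\geq1$. Integrating \eqref{eqdw} in $t$, we get $w(0,T)=O(T^{1+\ve})$ and $\nabla_xw(0,T)=O(T^\ve)$. Then $w(x,T)=O(T^{1+\ve})$ for $|x|\leq T$. Since $w$ increases in $t$, the upper bound for $u$ follows by taking $T$ equal to a large multiple of $1+|x|$.
\end{proof}

\section{A Phragm\'en--Lindel\"of lemma}\label{secpl}

The constant $\ve$ of the Main Lemma is chosen in the next result.

\begin{lemma}\label{lempl}
If $\ve$ is small enough, depending on $d,s,k,C_0$, then every $j$-cycle in $\{u_2>0\}$ is a boundary in $U$.
\end{lemma}

\begin{proof}
Let $c'$ be such a cycle, which we may take to be polyhedral. Choose $h>0$ so that $v=u_2-h$ is positive on $|c'|$. Set $\Omega=\{v>0\}$ and $\gamma=1+2\ve$. For large $R$, write
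$$r=|x-y|,\qquad \rho=1-\frac{|x|^2+|y|^2}{R^2}.$$
On the open set $W=\{(x,y)\in\Omega\times\Omega:r>0,\ \rho>0\}$, consider the smooth function
$$F(x,y)=2\gamma\log r-\log v(x)-\log v(y)-2\gamma\log\rho.$$
Fix $x_0\in\Omega\setminus|c'|$ and let $\sigma=c'\times\{x_0\}$. This is a $j$-cycle in $W$. There is a constant $b$ such that $F<b-2$ on $|\sigma|$ for all large $R$. Let $W_b=\{F\leq b\}\subset W$. For each $\tau>0$, the set $W_b\cap\{r\geq\tau\}$ is compact, because $v(x)$, $v(y)$ and $\rho$ are bounded below there. We will move $\sigma$ close to the diagonal by a flow which decreases $F$.

\medskip
\emph{Step 1. For $R$ large, the Hessian of $F$ has at least $j+1$ negative eigenvalues at every critical point in $W_b$.}

Set $\zeta=r/(R\rho)$. In $W_b$ we have
$$\zeta^{2\gamma}\leq e^b\,v(x)\,v(y)\,R^{-2\gamma}\leq CR^{-2\ve}.$$
So $\zeta$ is uniformly small if $R$ is large. Let $e_0=(x-y)/r$. At a critical point,
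\begin{equation}\label{eqcrit}
\frac{\nabla v(x)}{v(x)}=\frac{2\gamma e_0+O(\zeta)}r,\qquad \frac{\nabla v(y)}{v(y)}=\frac{-2\gamma e_0+O(\zeta)}r.
\end{equation}
We claim that $|\nabla v(x)|\lesssim r\,V(x)$. If $r\geq\dist(x,Z)/2$, this follows from \eqref{equ2}. Otherwise, \eqref{eqcrit}, \eqref{equ1} and \eqref{equ3} give
$$|\nabla v(x)|\leq2\,(\nabla v(x)-\nabla v(y))\cdot e_0\lesssim r\,V(x).$$
From the claim and \eqref{eqcrit} we obtain
\begin{equation}\label{eqmargin}
V(x)/v(x)\gtrsim r^{-2}.
\end{equation}

For $\xi\in\R^d$, let $\xi^*=\xi-2(\xi\cdot e_0)e_0$, and let $q(\xi)$ be the second derivative of $F$ in the direction $(\xi,\xi^*)$. Along this direction $r$ is affine, with derivative $2\,\xi\cdot e_0$. Using \eqref{eqcrit} and $|D^2\log\rho|\lesssim\zeta^2/r^2$, we get
$$q(\xi)=-\frac{D^2v(x)\,\xi\cdot\xi}{v(x)}-\frac{D^2v(y)\,\xi^*\cdot\xi^*}{v(y)}+\frac{(8\gamma^2-8\gamma)(\xi\cdot e_0)^2+O(\zeta)|\xi|^2}{r^2}.$$
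The map $\xi\mapsto\xi^*$ is an isometry. Hence, by \eqref{equ1} and \eqref{eqmargin}, the trace of $q$ on any $(k+1)$-dimensional subspace is at most
$$\big(-c_1+8\gamma(\gamma-1)+C\zeta\big)\,r^{-2},$$
with $c_1=c_1(d,s,k,C_0)>0$. We choose $\ve$ so that $8\gamma(\gamma-1)<c_1/2$. Then we fix $R$ so large that $C\zeta<c_1/2$ in $W_b$. It follows that $q$ has at most $k$ non-negative eigenvalues. So it is negative definite on a subspace of dimension $d-k=j+1$.

\medskip
\emph{Step 2. Near the diagonal, the field $Y_0(x,y)=(y-x,x-y)$ decreases $F$.}

The set $\overline\Omega\cap B(0,R)$ is a compact subset of $U$. So there are $\tau_0,\Lambda>0$ such that, whenever $(x,y)\in W$ and $r\leq\tau_0$, the segment $[x,y]$ lies in $U$ and $|D^2v|\leq\Lambda$ on it. For these points,
$$\nabla v(x)\cdot(y-x)\geq v(y)-v(x)-\Lambda r^2,$$
and the same holds with $x$ and $y$ exchanged. Also, $Y_0\log r=-2$ and $Y_0\rho\geq0$. Let
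$$m=\frac{v(x)+v(y)}{\sqrt{v(x)v(y)}}\geq2.$$
In $W_b$ we have $\sqrt{v(x)v(y)}\geq e^{-b/2}r^\gamma$. Therefore,
$$Y_0F\leq-4\gamma-(m^2-4)+\Lambda\,m\,e^{b/2}\,r^{2-\gamma}.$$
As $1<\gamma<2$, there is $\tau\in(0,\tau_0/2)$ such that $Y_0F\leq-2$ in $W_b\cap\{r\leq2\tau\}$.

\medskip
\emph{Step 3. The deformation.}

By Sard's theorem, we can add to $F$ an arbitrarily small linear function so that the resulting function $F_1$ has only non-degenerate critical points. By the compactness of $W_b\cap\{r\geq\tau\}$ and Steps 1 and 2, we may assume that:
\begin{itemize}
\item $|F_1-F|<1/2$ in $W$, and $Y_0F_1<0$ in $W_b\cap\{r\leq2\tau\}$;
\item $F_1$ has finitely many critical points in $W_b$, all of index at least $j+1$.
\end{itemize}
Let $\chi=\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\leq\tau$ and to $0$ for $r\geq2\tau$. Set
$$Y=\chi\,Y_0-(1-\chi)\,\nabla F_1.$$
Then $YF_1<0$ in $W_b$, except at the critical points. A trajectory of $Y$ starting in $\{F<b-1\}$ stays in $\{F<b\}$. It exists for all positive times, because $r'=-2r$ when $r\leq\tau$. Either it converges to a critical point, or it enters the open set $\{r<\tau\}$ and remains there.

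By the stable manifold theorem, the initial points of the first kind lie in a countable union of submanifolds of codimension at least $j+1$. So a generic small translate of $\sigma$ avoids them. By compactness, the flow takes this translate, in finite time, to a cycle $\sigma'$ in $W\cap\{r<\tau\}$.

Let $\pi_1,\pi_2:W\to U$ be the two projections. On $\{r<\tau\}$ they are homotopic through the segments $[x,y]\subset U$. Thus, in the homology of $U$,
$$[c']=[\pi_1\sigma]=[\pi_1\sigma']=[\pi_2\sigma']=[\pi_2\sigma].$$
The last class vanishes, since $\pi_2\sigma$ is a reduced cycle in the point $x_0$.
\end{proof}

\section{The proof of the Main Lemma}\label{secflow}

We say that a relatively closed set $X\subset U$ \emph{spans} if it meets every cycle homologous to $c$ in $U$. Since $c$ is not a boundary in $U$, Lemma \ref{lempl} shows that $\{x\in U:u_2(x)\leq0\}$ spans. First we replace this set by a $(k+1)$-dimensional one, in the manner of the Federer--Fleming projection. In this section we write $u=u_1$.

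\begin{lemma}\label{lemsigma}
There is a spanning set $\Sigma\subset\{u<0\}$, which is a union of $(k+1)$-simplices, locally finite in $U$, such that
\begin{equation}\label{eqsig}
|\nabla u|^2\lesssim|u|\,V\ \mbox{ on $\Sigma$},\qquad \int_{\Sigma\cap B}(1+V)\,d\HH^{k+1}<\infty\ \mbox{ for every ball $B$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be small. By subdividing a Whitney decomposition of $U$, we obtain a locally finite triangulation whose simplices $T$ satisfy $\diam T\leq\lambda\dist(T,Z)$, and such that each ball $B(x,\dist(x,Z)/2)$ meets at most $C(\lambda)$ simplices. Let $X$ be the union of the closed $d$-simplices that meet $\{u_2\leq0\}$, and let $X^i$ be its $i$-skeleton. We take $\Sigma=X^{k+1}$. By \eqref{equ2} and \eqref{equ3}, we have $-u\gtrsim\delta^2V$ on $X$ if $\lambda$ is small enough. This implies the first estimate in \eqref{eqsig}.

For $Q\in\DD(Z)$, consider the points $x\in\Sigma$ with $\ell(Q)\leq\dist(x,Z)<2\ell(Q)$ which have a closest point of $Z$ in $Q$. They are covered by a bounded number of simplices of diameter $\lesssim\ell(Q)$. So the integral of $V$ over them is $\lesssim b(Q)$. The second estimate in \eqref{eqsig} now follows from Lemma \ref{lempack} and the local lower bound for $V$.

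The set $X^d=X$ spans. Let $k+2\leq i\leq d$. Then $X^i\setminus X^{i-1}$ is a closed submanifold of $U\setminus X^{i-1}$ of codimension $d-i$, and its components are open simplices. By excision and the Thom isomorphism,
$$H_j(U\setminus X^{i-1},\,U\setminus X^i)\cong H_{j-d+i}(X^i\setminus X^{i-1})=0,$$
because $j-d+i=i-k-1\geq1$. So every $j$-cycle in $U\setminus X^{i-1}$ is homologous to a cycle in $U\setminus X^i$. Hence $X^{i-1}$ spans if $X^i$ does, and by induction $\Sigma$ spans.
\end{proof}

Next we deform $\Sigma$ so that it almost splits into two pieces, one of very small area and one separated from $Z$.

\begin{lemma}\label{lemdef}
For every ball $B$ and every $\omega>0$, there are a spanning set $\Sigma'$ and $\lambda>0$ such that
$$\HH^{k+1}(\Sigma'\cap B\cap\{u\geq-\lambda\})\leq\omega,\qquad \HH^k(\Sigma'\cap B\cap\{u=-\lambda\})\leq\omega.$$
\end{lemma}

\begin{proof}
Let $\vphi$ be a smooth function, equal to $1$ on $B$ and supported in $2B$, with $0\leq\vphi\leq1$. Let $h\in(0,1/2)$ be small. In this proof the constants may depend on $\mu$, $\Sigma$ and $B$, but not on $h$ or on the parameter $\beta$ below. On the open set $\{u<0\}\subset U$, consider the smooth field
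$$Y=-\frac{\vphi^2\,\nabla u}{h-u}.$$
Its flow $\Phi_t$ exists for all $t\geq0$. Indeed, $u$ does not increase along the flow, and the sets $2B\cap\{u\leq-\beta\}$, $\beta>0$, are compact in $U$. For a $(k+1)$-dimensional subspace $L$, denote by $\nabla_L$ the projection of the gradient on $L$. By \eqref{equ1},
\begin{align*}
\tr_LDY&=-\frac{\vphi^2\tr_LD^2u}{h-u}-\frac{\vphi^2|\nabla_Lu|^2}{(h-u)^2}-\frac{2\vphi\,\nabla_L\vphi\cdot\nabla_Lu}{h-u}\\
&\leq-c_2\,g+|\nabla\vphi|^2,\qquad\mbox{where }\ g=\frac{\vphi^2\,V}{h-u}
\end{align*}
and $c_2>0$. For $\HH^{k+1}$-a.e.\ $x\in\Sigma$, let $J_t(x)$ be the Jacobian of $\Phi_t$ on the tangent plane of $\Sigma$ at $x$. Then $J_0=1$ and $\partial_tJ_t\leq(C-c_2\,g\circ\Phi_t)J_t$. Hence $J_t\lesssim1$ for $t\in[0,1]$, and $\int_0^1(g\circ\Phi_t)\,J_t\,dt\lesssim1$. By \eqref{eqsig}, Fubini and the area formula, we can fix $t\in[0,1]$ such that
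\begin{equation}\label{eqg}
\int_{\Phi_t(\Sigma\cap2B)}g\,d\HH^{k+1}\lesssim1.
\end{equation}

Now we stop the flow near $Z$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\beta>0$, set $T(x)=t\,\chi(-u(x)/\beta)$. Define $f(x)=\Phi_{T(x)}(x)$ if $u(x)<0$, and $f(x)=x$ elsewhere in $U$. This map is smooth, and it is the identity outside a compact subset of $U$. Along each non-constant trajectory, $T$ is bounded and non-decreasing, and it vanishes near the initial end if that end is reached in finite time. So $f$ maps each trajectory bijectively onto itself. Thus $f$ is a homeomorphism of $U$, and it is homotopic to the identity by decreasing $t$. Consequently, $\Sigma'=f(\Sigma)$ spans.

We have $Df(x)=D\Phi_{T(x)}(x)\,\big(I+Y(x)\otimes\nabla T(x)\big)$. The second factor multiplies $(k+1)$-volumes by at most $1+|Y||\nabla T|$. By \eqref{eqsig}, on $\Sigma$,
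$$|Y||\nabla T|\lesssim\frac{|\nabla u|^2}{h\,|u|}\lesssim\frac Vh.$$
Let $\Sigma_\beta=\Sigma\cap2B\cap\{u>-2\beta\}$. These sets decrease to the empty set as $\beta\to0$. Therefore, by \eqref{eqsig} again,
$$\HH^{k+1}(f(\Sigma_\beta))\lesssim\frac1h\int_{\Sigma_\beta}(1+V)\,d\HH^{k+1}\to0\quad\mbox{as $\beta\to0$.}$$
We fix $\beta$ so small that
\begin{equation}\label{eqbeta}
\HH^{k+1}(f(\Sigma_\beta))\,\Big(1+\sup_{B\cap\{u\leq-h\}}|\nabla u|\Big)\leq h.
\end{equation}

Notice that $\Sigma'\cap B\subset f(\Sigma_\beta)\cup\Phi_t(\Sigma\cap2B)$. In $B\cap U$ we have $1+|\nabla u|\lesssim V$, by Lemma \ref{lemu}. So \eqref{eqg} and \eqref{eqbeta} give
$$\HH^{k+1}(\Sigma'\cap B\cap\{u\geq-\sqrt h\})\lesssim\sqrt h,\qquad \int_{\Sigma'\cap B\cap\{u\leq-h\}}\frac{|\nabla u|}{|u|}\,d\HH^{k+1}\lesssim1.$$
By the coarea formula on the rectifiable set $\Sigma'$, the second estimate implies that
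$$\int_h^{\sqrt h}\HH^k(\Sigma'\cap B\cap\{u=-\lambda\})\,\frac{d\lambda}\lambda\lesssim1.$$
Hence $\HH^k(\Sigma'\cap B\cap\{u=-\lambda\})\lesssim1/\log(1/h)$ for some $\lambda\in(h,\sqrt h)$. The lemma follows by taking $h$ small enough.
\end{proof}

\begin{proof}[Proof of Main Lemma \ref{mlem}]
Let $D$ be a polyhedral $(j+1)$-chain in $\R^d$ with $\partial D=c$. Let $B$ be a ball containing the $1$-neighborhood of $|D|$. Take $\Sigma'$ and $\lambda$ as in Lemma \ref{lemdef}, and set
$$A_1=\Sigma'\cap\{u\geq-\lambda\},\qquad A_2=\Sigma'\cap\{u\leq-\lambda\}.$$
The sets $A_1\cup Z$ and $A_2$ are closed in $\R^d$, and their intersection is $S=\Sigma'\cap\{u=-\lambda\}$. Recall that $d-j=k+1$. If $\omega$ is small enough, Lemma \ref{lemtrans} provides a vector $v$ with $|v|<\min(1,\dist(|c|,Z))$ such that $|c|+v$ avoids $A_1$ and $|D|+v$ avoids $S$. We replace $c$ and $D$ by these translates. This does not change the homology class of $c$ in $U$.

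The compact sets $|D|\cap(A_1\cup Z)$ and $|D|\cap A_2$ are now disjoint. We subdivide $D$ so that no simplex meets both, and we let $D_2$ be the sum of the simplices that meet $A_2$. Then $|D_2|\subset U$, and so the cycle
$$c-\partial D_2=\partial(D-D_2)$$
is homologous to $c$ in $U$. The left hand side shows that it avoids $A_1$, and the right hand side shows that it avoids $A_2$. This is impossible, because $\Sigma'=A_1\cup A_2$ spans.
\end{proof}

\section{The proof of Theorems \ref{teomp} and \ref{teoliou}}

\begin{proof}[Proof of Theorem \ref{teoliou}]
Let $a$ be the common value of $\wt\RR\mu$ on $E$, and let $Z\subset E$ be a closed set that links a $j$-cycle. The conditions (a) and (b) of the Main Lemma hold with $\eta=1$, and (c) holds by Lemma \ref{lemthin}. So $\mu=0$.
\end{proof}

For the other two theorems we need a version of the Main Lemma for sequences.

\begin{lemma}\label{lemcomp}
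Let $C_0>0$, let $\ve$ be given by the Main Lemma, and let $\eta\in(0,1]$. There are no sequences of Radon measures $\mu_n$, vectors $a_n$, and $(k,\theta)$-thick sets $E_n\ni0$ with $\diam E_n\geq1$, such that the following holds with constants independent of $n$:
\begin{itemize}
\item[(i)] $\mu_n(B(0,1))=1$, and $\mu_n(B(0,R))\leq CR^{s+\ve}$ for $R\geq1$.
\item[(ii)] For every $R>0$, $\mu_n(B(z,t))\leq C_R\,t^{s-1+\eta}$ for $z\in E_n\cap B(0,R)$ and $0<t\leq1$.
\item[(iii)] $|\wt\RR_t\mu_n(z)-a_n|\leq C_0\,\PP_{\mu_n}(z,t)+1/n$ for $z\in E_n\cap B(0,n)$ and $1/n\leq t\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that such sequences exist. Since $\wt\RR_1\mu_n(0)=0$, the vectors $a_n$ are bounded, by (i) and (iii). We pass to a subsequence along which $a_n\to a$ and $\mu_n\to\mu$ weakly. Then $\mu(B(0,1))\geq1$. By Section \ref{secthick}, we may also assume that there are a fixed cycle $c$ and closed sets $Z_n\subset E_n$ which link $c$, with $\dist(|c|,Z_n)\geq\theta/2$. Finally, we may assume that $Z_n$ converges to a closed set $Z$ in the sense of Kuratowski. A compact set disjoint from $Z$ is disjoint from $Z_n$ for large $n$, and so $Z$ links $c$.

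Every $z\in Z$ is a limit of points $z_n\in E_n$. Hence (a) and (b) of the Main Lemma follow from (i) and (ii). By (i), $\int_{|y|>R}|y|^{-s-1}d\mu_n\lesssim R^{\ve-1}$ uniformly in $n$. Thus $\wt\RR_t\mu_n(z_n)\to\wt\RR_t\mu(z)$ and $\PP_{\mu_n}(z_n,t)\to\PP_\mu(z,t)$ for every $t>0$. So (c) holds too, which contradicts the Main Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teomp}]
Set $m=\sup_E|\RR\mu|$ and $\Theta^*=\sup_{z\in E,\,r>0}\Theta_\mu(z,r)<\infty$. For some $C_0=C_0(\theta)$,
\begin{equation}\label{eqH}
|\RR_t\mu(z)|\leq m+C_0\,\PP_\mu(z,t)\quad\mbox{for all $z\in E$, $t>0$.}
\end{equation}
For $t\leq\diam E$, this follows from Lemma \ref{lemthin}. For $t>\diam E$, we just use that $|\RR_t\mu(z)|\leq\mu(E)\,t^{-s}\lesssim\PP_\mu(z,t)$.

We claim that $\Theta^*\leq C(\theta)\,m$. Otherwise there are pairs $(\mu_n,E_n)$ with $\Theta^*_n>2n\,m_n$. Choose $z_n\in E_n$ and $r_n\leq\diam E_n$ such that $\Theta_{\mu_n}(z_n,r_n)\geq\Theta_n^*/2$. After translating, dilating and multiplying $\mu_n$ by a constant, we have $z_n=0$, $r_n=1$ and $\mu_n(B(0,1))=1$. Then $\Theta^*_n\leq2$ and $m_n\leq1/n$. By \eqref{eqH}, the conditions in Lemma \ref{lemcomp} hold with $\eta=1$ and $a_n=-\RR_1\mu_n(0)$. This contradiction proves the claim.

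Since $\mu$ is supported on $E$, we deduce that $\Theta_\mu+\PP_\mu\lesssim m$ everywhere. Given $x\in\R^d$ and $t>0$, let $z\in E$ be closest to $x$ and let $t'=t+|x-z|$. For $y\in E$ we have $|x-y|+t\approx|z-y|+t'$, and so
$$|K_t(x-y)-K_{t'}(z-y)|\lesssim\frac{t'}{(|z-y|+t')^{s+1}}.$$
Thus $|\RR_t\mu(x)|\leq|\RR_{t'}\mu(z)|+C\,\PP_\mu(z,t')\lesssim m$, by \eqref{eqH}. If $\mu$ has a continuous density with compact support, we get \eqref{eqmp} by letting $t\to0$.
\end{proof}

\section{The proof of Theorem \ref{teowolff}}

In this section the constants may depend on $\theta,\alpha,N,C_1$. We assume that $\|\RR_\mu\|<\infty$. First we check that
\begin{equation}\label{eqgrow}
\Theta_\mu(x,r)\lesssim\|\RR_\mu\|\quad\mbox{for $x\in E$, $r>0$.}
\end{equation}
By the upper bound in \eqref{eqdoub}, there is $x'\in E$ with $10r\leq|x-x'|\lesssim r$. On $B(x',r)$ we have $|\RR_r(\mu|_{B(x,r)})|\gtrsim\Theta_\mu(x,r)$. Since $\mu(B(x',r))\approx\mu(B(x,r))$, this gives \eqref{eqgrow}.

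For $z\in E$ and $t>0$, let $\vphi_{z,t}$ be the multiple of $(1-|\cdot-z|/t)_+$ such that $\int\vphi_{z,t}\,d\mu=1$. Write $m_{z,t}(f)=\int f\,\vphi_{z,t}\,d\mu$.

\begin{lemma}\label{lemav}
There is $C_0$ such that, for all $z\in E$ and $0<\tau\leq t$,
$$|m_{z,t}(\wt\RR_\tau\mu)-\wt\RR_t\mu(z)|\leq C_0\,\PP_\mu(z,t).$$
\end{lemma}

\begin{proof}
Let $B=B(z,2t)$. For $x\in B(z,t)$ and $y\notin B$, we have $|K_\tau(x-y)-K_t(z-y)|\lesssim t\,|z-y|^{-s-1}$. Also, $|\RR_t(\mu|_B)(z)|\leq t^{-s}\mu(B)$. Finally, by the antisymmetry of $K_\tau$,
$$|m_{z,t}(\RR_\tau(\mu|_B))|\lesssim\frac1{t\,\mu(B)}\iint_{B\times B}|x-y|^{1-s}\,d\mu(x)\,d\mu(y)\lesssim\frac{\mu(B)}{t^s}.$$
In the last step we used \eqref{eqdoub} and $\alpha>s-1$.
\end{proof}

Let $\ve$ be the constant given by the Main Lemma for this $C_0$. For $Q\in\DD(E)$, choose $z_Q\in Q\cap E$, and set $B_Q=B(z_Q,\ell(Q))$ and $\Theta(Q)=\Theta_\mu(z_Q,\ell(Q))$. We say that $Q$ is \emph{good} if
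$$\Theta(Q')\,\ell(Q')^{-\ve}\leq\Theta(Q)\,\ell(Q)^{-\ve}\quad\mbox{for every dyadic cube $Q'\supset Q$.}$$

\begin{lemma}\label{lemosc}
There is a constant $A\geq1$ with the following property. If $Q$ is good and $0<\tau\leq\ell(Q)/A$, then there are $z\in E\cap AB_Q$ and $t\in[\ell(Q)/A,\,A\ell(Q)]$ such that
$$|m_{z,t}(\wt\RR_\tau\mu)-m_{z_Q,\ell(Q)}(\wt\RR_\tau\mu)|\geq A^{-1}\Theta(Q).$$
\end{lemma}

\begin{proof}
Otherwise, for each $n$ the statement fails with $A=n$ for some $\mu_n$, $Q_n$ and $\tau_n$, where the measures $\mu_n$ satisfy our hypotheses with the same constants. The statement is not affected by adding a constant to $\wt\RR_\tau\mu$. So we may normalize so that $B_{Q_n}=B(0,1)$ and $\mu_n(B(0,1))=1$. Condition (i) of Lemma \ref{lemcomp} holds because $Q_n$ is good and $\mu_n$ is doubling. Condition (ii) holds with $\eta=\min(1,\alpha-s+1)$, by \eqref{eqdoub}. Condition (iii) holds with $a_n=m_{0,1}(\wt\RR_{\tau_n}\mu_n)$, by Lemma \ref{lemav}. This is a contradiction.
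\end{proof}

\begin{proof}[Proof of Theorem \ref{teowolff}]
Since $\mu$ is doubling, it suffices to show that, for every $Q_0\in\DD(E)$,
\begin{equation}\label{eqgoal}
\sum_{Q\in\DD(E):\,Q\subset Q_0}\Theta(Q)^2\mu(B_Q)\lesssim\|\RR_\mu\|^2\,\mu(B_{Q_0}).
\end{equation}
For each $Q$, let $Q^*\supset Q$ be a dyadic cube that maximizes $\Theta(Q^*)\ell(Q^*)^{-\ve}$. It exists by \eqref{eqgrow}, it is good, and $\Theta(Q)\leq(\ell(Q)/\ell(Q^*))^\ve\,\Theta(Q^*)$. Summing over generations, we see that the cubes $Q$ with a given $Q^*\subset Q_0$ contribute $\lesssim\Theta(Q^*)^2\mu(B_{Q^*})$ to \eqref{eqgoal}. The remaining cubes satisfy $\Theta(Q)\lesssim(\ell(Q)/\ell(Q_0))^\ve\|\RR_\mu\|$, so they contribute $\lesssim\|\RR_\mu\|^2\mu(B_{Q_0})$. Hence it is enough to bound the sum over an arbitrary finite family $\mathcal G$ of good cubes contained in $Q_0$.

Take $0<\tau\leq\min_{Q\in\mathcal G}\ell(Q)/A$. For $Q\in\mathcal G$, let $z,t$ be as in Lemma \ref{lemosc} and set
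$$\psi_Q=\mu(B_Q)^{1/2}\,(\vphi_{z,t}-\vphi_{z_Q,\ell(Q)}).$$
This function is supported in $2AB_Q$, it has zero $\mu$-mean, and $\|\psi_Q\|_\infty+\ell(Q)\operatorname{Lip}(\psi_Q)\lesssim\mu(B_Q)^{-1/2}$. So, for $\ell(Q)\leq\ell(Q')$,
$$\Big|\int\psi_Q\,\psi_{Q'}\,d\mu\Big|\lesssim\frac{\ell(Q)}{\ell(Q')}\,\Big(\frac{\mu(B_Q)}{\mu(B_{Q'})}\Big)^{1/2},$$
and the integral vanishes unless $2AB_Q$ meets $2AB_{Q'}$. By Schur's test with the weights $\mu(B_Q)^{1/2}$, the Gram matrix of $\{\psi_Q\}$ is bounded on $\ell^2$. Thus this family satisfies a Bessel inequality.

All the functions $\psi_Q$ are supported in $B^*=(2A+\sqrt d)B_{Q_0}$. By \eqref{eqgrow}, there is a vector $a$ such that
$$|\wt\RR_\tau\mu-a-\RR_\tau(\mu|_{2B^*})|\lesssim\|\RR_\mu\|\quad\mbox{on $B^*$.}$$
Therefore, by Lemma \ref{lemosc},
\begin{align*}
\sum_{Q\in\mathcal G}\Theta(Q)^2\mu(B_Q)&\lesssim\sum_{Q\in\mathcal G}\Big|\int(\wt\RR_\tau\mu-a)\,\psi_Q\,d\mu\Big|^2\\
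&\lesssim\int_{B^*}|\wt\RR_\tau\mu-a|^2\,d\mu\lesssim\|\RR_\mu\|^2\,\mu(B_{Q_0}).
\end{align*}
This proves \eqref{eqgoal}. The converse implication in the theorem is contained in Theorem A.
\end{proof}

\begin{thebibliography}{JNRT}

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem[CLL]{CLL} L. Chen, H. Liu and H. Liu, \emph{Rigidity of reflectionless Riesz measures and Sobolev estimates for Riesz transforms on Lipschitz graphs}, arXiv:2609.32179.

\bibitem[Da]{Da} G. David, \emph{Hausdorff dimension of uniformly non flat sets with topology}, Publ. Mat. 48 (2004).

\bibitem[EN]{EN} V. Eiderman and F. Nazarov, \emph{On the maximum principle for the Riesz transform}, in: 50 Years with Hardy Spaces, Oper. Theory Adv. Appl. 261, Birkh\"auser, 2018.

\bibitem[ENV1]{ENV1} V. Eiderman, F. Nazarov and A. Volberg, \emph{Vector-valued Riesz potentials: Cartan-type estimates and related capacities}, Proc. Lond. Math. Soc. 101 (2010).

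\bibitem[ENV2]{ENV2} V. Eiderman, F. Nazarov and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. 122 (2014).

\bibitem[EV]{EV} V. Eiderman and A. Volberg, \emph{$L^2$-norm and estimates from below for Riesz transforms on Cantor sets}, Indiana Univ. Math. J. 60 (2011).

\bibitem[FH]{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976).

\bibitem[HP]{HP} J. Harrison and H. Pugh, \emph{Existence and soap film regularity of solutions to Plateau's problem}, Adv. Calc. Var. 9 (2016).

\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013).

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

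\bibitem[JN]{JN} B. Jaye and F. Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund operators II: Wolff potentials and rectifiability}, J. Eur. Math. Soc. 21 (2019).

\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera and X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. 266 (2020).

\bibitem[MPV]{MPV} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. 578 (2005).

\bibitem[NToV]{NToV} F. Nazarov, X. Tolsa and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014).

\bibitem[OAI]{OAI} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint (2026), github.com/openai/math.

\bibitem[Sh]{Sha} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986).

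\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[To]{To} X. Tolsa, \emph{Calder\'on--Zygmund capacities and Wolff potentials on Cantor sets}, J. Geom. Anal. 21 (2011).

\bibitem[Wu]{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987).

\end{thebibliography}

\end{document}
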